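\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Real}{\mathbb{R}}

\begin{document}

\title{Two Clocks and the Periodicity of Competing Sexual Species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piliouras and Schulman proved that two sexual species with Boolean phenotypes, locked in a zero-sum competition, evolve periodically from almost every initial condition, provided that the fixed points of the dynamics are isolated. We give a short, self-contained proof. Each species moves along a curve of its own, and its opponent only sets the rate of its \emph{clock}. The two clocks form a Hamiltonian system with a convex Hamiltonian, whose orbits close after one turn. A single differential inequality shows that the exceptional initial conditions have measure zero. The proof needs no Poincar\'e--Bendixson theorem, no invariant manifolds and no results on potential games. It works under a weaker hypothesis than the original, and it also yields the theorem on time averages in a few lines.
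\end{abstract}

\section{Introduction}

Under weak selection, the genes of a sexual species behave like a team of independent learners with a common payoff~\cite{CLPV,LPRVW}. In a fixed environment such learning tends to destroy genetic diversity~\cite{MPP}. Piliouras and Schulman~\cite{PS} showed that an evolving adversary can preserve it. In their model the genotype of each species determines one of two phenotypes, the phenotypes play a game such as Matching Pennies, and the allele frequencies typically cycle forever. (See~\cite{RSS} for diversity beyond two phenotypes.) Our aim is to prove this with as little machinery as possible.

\textbf{Class of Games:} Call a state of one species \emph{stuck} if both phenotypes are present, yet no gene that still carries both alleles has any effect on their expected proportions. We prove the following.

\smallskip
\textbf{Theorem 1:} If each of the two Boolean functions is nonconstant and has finitely many stuck states, then the replicator dynamics are periodic from almost every initial condition. In particular this holds when all fixed points are isolated, which is the main theorem of~\cite{PS}. (See Section~\ref{sec:analysis}, Theorem~\ref{thm:main}.)
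\smallskip

Weakening the hypothesis matters. Read literally, isolation of all fixed points leaves each species with a single gene. Our proof makes no use of that degeneracy. It covers the two-gene XOR and OR examples of~\cite{PS}, as well as nonconstant monotone functions and not-all-equal functions of arbitrarily many genes (Appendix~\ref{app}). We also recover the second theorem of~\cite{PS}.

\smallskip
\textbf{Theorem 2:} Along a nonconstant interior periodic orbit, the average play is a correlated equilibrium, the average phenotype frequencies form the Nash equilibrium of the $2\times2$ game, and the average payoff is its value. (See Section~\ref{sec:averages}, Theorem~\ref{thm:averages}.)
\smallskip

\textbf{Earlier Proofs:} The proof in~\cite{PS} has two halves. One discards a null set of initial conditions by quoting the analysis of potential games of Kleinberg, Piliouras and Tardos~\cite{KPT}, which rests on the center-stable manifold theorem. The other takes the two phenotype frequencies as coordinates. It inverts them along trajectories, studies the resulting rate functions, and builds a first integral from their reciprocals. It then closes the orbits with the Poincar\'e--Bendixson theorem, the regular value theorem and the classification of $1$-manifolds. The closest later treatment we know, by Flokas, Vlatakis-Gkaragkounis and Piliouras~\cite{FVP}, carries the second half over to hidden bilinear games. It again uses output coordinates and Poincar\'e--Bendixson, and it assumes that the initial condition is good.

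Here the quoted theorem on potential games gives way to the inequality~\eqref{eq:cone}. In the second half we take the clocks as coordinates. Then nothing has to be inverted, the first integral is convex, and the topology reduces to the sign of an angular velocity.

\textbf{Borrowed Ideas:} The division into two halves, the fact that each species stays on a fixed curve, and the segment argument in Lemma~\ref{lem:pair} come from~\cite{PS}. Our Hamiltonian is their first integral in other coordinates. The formula for a time change appears in~\cite[Lemma~1]{FVP}. For one gene per species the clocks are essentially log-odds, and Hamiltonian formulations in such cumulative coordinates are well known for matrix and network games~\cite{Hofbauer,BP}. Deducing instability from a vanishing diagonal follows~\cite{KPT}. The angular coordinates of Lemma~\ref{lem:null} are classical in population genetics~\cite{Fisher,Akin}, and~\eqref{eq:cone} is a quadratic cone condition of the kind used to construct stable manifolds (see, e.g.,~\cite{Z}). We prove what we need of each of these.

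\textbf{Structure of the paper:} Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:analysis} contains the whole proof of periodicity, Section~\ref{sec:averages} treats time averages, and Section~\ref{sec:discussion} concludes. The appendix, on which neither theorem depends, compares the hypotheses and gives examples.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Species and Phenotypes:}
Species $A$ has $n\ge1$ genes and species $B$ has $m\ge1$, each with alleles $0$ and $1$. The state is $(x,y)\in[0,1]^n\times[0,1]^m$, where $x_i$ and $y_j$ are the frequencies of allele $0$, and genes are sampled independently. Phenotypes are given by Boolean functions $f$ and $g$ of the genotypes. We also write $f(x)$ and $g(y)$ for the probabilities of phenotype $1$. Thus $f(x)$ is a polynomial, affine in each variable and equal to $0$ or $1$ at each vertex of the cube. If it is nonconstant, then $0<f<1$ on the open cube. Gene $i$ is \emph{mixed} at $x$ if $0<x_i<1$.

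\paragraph{The Game:}
The phenotypes play the zero-sum game $U=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with phenotype $1$ listed first. As in~\cite{PS}, its Nash equilibrium is assumed unique and fully mixed. That is, $\alpha=a-b-c+d$ is nonzero, and the equilibrium probabilities $p=(d-c)/\alpha$ and $q=(d-b)/\alpha$ lie in $(0,1)$. Each gene of $A$ has expected payoff
\begin{equation}\label{eq:u}
u=afg+bf(1-g)+c(1-f)g+d(1-f)(1-g)=v+\alpha(f-p)(g-q),
\end{equation}
where $v=d-\alpha pq$ is the value of $U$. Each gene of $B$ has expected payoff $-u$.

\paragraph{Replicator Dynamics:}
The equations of motion are $\dot x_i=x_i(1-x_i)\,\partial u/\partial x_i$ and $\dot y_j=-y_j(1-y_j)\,\partial u/\partial y_j$. Let $V_f(x)$ be the vector with coordinates $x_i(1-x_i)\partial_i f(x)$, and define $V_g$ likewise. By~\eqref{eq:u} the equations read
\begin{equation}\label{eq:rep}
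\dot x=\alpha\,(g(y)-q)\,V_f(x),\qquad \dot y=-\alpha\,(f(x)-p)\,V_g(y).
\end{equation}
The \emph{subsystems} of $A$ and $B$ are $X'=V_f(X)$ and $Y'=V_g(Y)$, with time variables $\sigma$ and $\tau$. All these vector fields are tangent to the faces of their cubes, so solutions exist for all time and the open cubes are invariant. Moreover,
\[
\frac{d}{d\sigma}f(X)=\sum_i X_i(1-X_i)\,\bigl(\partial_i f(X)\bigr)^2
\]
vanishes only at zeros of $V_f$. Hence \emph{$f$ is strictly increasing along every nonconstant solution of its subsystem}, and so is $g$. Constant solutions count as periodic.

\paragraph{Tools:}
Besides calculus and Fubini's theorem, we use two textbook facts~\cite[Chapters 2 and 6]{Teschl}. Solutions of a smooth differential equation are unique and depend smoothly on the initial condition. The $\omega$-limit set of a solution confined to a compact set (its set of accumulation points as time tends to $+\infty$) is nonempty, connected and invariant.

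\section{Analysis}\label{sec:analysis}

\subsection{Overview of the Proof}

\begin{definition}
A state $x\in[0,1]^n$ is \textbf{stuck} for $f$ if $V_f(x)=0$ and $0<f(x)<1$. It is \textbf{safe} for $f$ if, along the solution $X$ of the subsystem through $x$, the function $f(X(\sigma))$, $\sigma\in\Real$, takes every value in $(0,1)$. The same terms apply to $g$.
\end{definition}

Section~\ref{sec:safe} looks at one species. An unsafe interior state must converge to a stuck state in one direction of time. Near an isolated stuck state, two solutions displaced in a suitable direction separate, so only a null set can linger there. Section~\ref{sec:clocks} shows that any two safe states generate a periodic orbit.

\subsection{One Species: Almost Every State is Safe}\label{sec:safe}

\begin{lem}\label{lem:pair}
At an isolated stuck state $x^*$ there are mixed genes $i\ne j$ with $\partial_i\partial_j f(x^*)\neq0$.
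\end{lem}

\begin{proof}
Since $0<f(x^*)<1$, some gene $i$ is mixed. For every mixed $j$, the function $\partial_j f$ vanishes at $x^*$ and is affine in $x_i$. If all the slopes $\partial_i\partial_jf(x^*)$ were zero, varying $x_i$ slightly would give a segment of stuck states. So one slope is nonzero, and $j\neq i$ because $\partial_i^2f=0$.
\end{proof}

\begin{lem}\label{lem:null}
If $x^*$ is an isolated stuck state, then the set of $X(0)\in(0,1)^n$ for which $X(\sigma)\to x^*$ as $\sigma\to+\infty$ has measure zero.
\end{lem}

\begin{proof}
Substitute $x_k=(1-\cos\theta_k)/2$. This is a homeomorphism from $[0,\pi]^n$ to $[0,1]^n$ and a diffeomorphism between the interiors. Since $(dx_k/d\theta_k)^2=x_k(1-x_k)$, the subsystem becomes $\theta'=\nabla F(\theta)$ in the interior, where $F(\theta)=f(x(\theta))$ is smooth on all of $\Real^n$.

Let $M$ be the Hessian of $F$ at the point $\theta^*$ corresponding to $x^*$, and take $i,j$ from Lemma~\ref{lem:pair}. As $\partial_if=\partial_i^2f=0$ at $x^*$, and likewise for $j$,
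\[
M_{ii}=M_{jj}=0,\qquad M_{ij}=\tfrac14\sin\theta_i^*\,\sin\theta_j^*\;\partial_i\partial_jf(x^*)\ne0 .
\]
So one of the two vectors $e=e_i\pm e_j$ has $e^TMe>0$. Fix $\gamma>0$ so small that the symmetric matrix $N=M-\gamma I$ is invertible and $e^TNe>0$. Let $D$ be a closed ball about $\theta^*$ on which $\|\nabla^2F-M\|\le1/\|N^{-1}\|$. Let $K$ be the set of points of $(0,\pi)^n$ whose solutions stay in $D$ for all $\sigma\ge0$. It is closed in $(0,\pi)^n$.

Consider the difference $w$ of two solutions starting in $K$. By the mean value inequality, $w'=Mw+\rho$ with $|\rho|\le|w|/\|N^{-1}\|\le|Nw|$. Therefore
\begin{equation}\label{eq:cone}
(w^TNw)'=2(Nw)^T(\gamma w+Nw+\rho)\ \ge\ 2\gamma\,w^TNw .
\end{equation}
If $w(0)$ were a nonzero multiple of $e$, then $w^TNw$ would start positive and grow exponentially, although $w$ is bounded. So every line parallel to $e$ meets $K$ at most once, and $K$ is null by Fubini's theorem.

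A solution converging to $\theta^*$ lies in $K$ at some integer time. The flow maps are diffeomorphisms, so the starting points of such solutions lie in a countable union of null sets.
\end{proof}

\begin{prop}\label{prop:safe}
If $f$ is nonconstant and has finitely many stuck states, then almost every state is safe.
\end{prop}

\begin{proof}
Let $X(0)\in(0,1)^n$. As $\sigma\to+\infty$, $f(X(\sigma))$ tends monotonically to a limit $L\ge f(X(0))>0$. Suppose $L<1$. The $\omega$-limit set of $X$ is invariant and $f=L$ on it, so all solutions in it are constant. Thus it consists of stuck states. Being finite and connected it is a single point, to which $X$ converges. By Lemma~\ref{lem:null} this happens only for a null set of $X(0)$, so $L=1$ almost everywhere.

Replacing $f$ by $1-f$ reverses time and keeps the stuck states. Hence, almost everywhere, we also have $f(X(\sigma))\to0$ as $\sigma\to-\infty$.
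\end{proof}

\subsection{Two Species: Clocks, Convexity, and Periodicity}\label{sec:clocks}

Given any initial condition $(x_0,y_0)$, let $X$ and $Y$ solve the subsystems with $X(0)=x_0$ and $Y(0)=y_0$. Put $P(\sigma)=f(X(\sigma))-p$ and $Q(\tau)=g(Y(\tau))-q$. Define the \textbf{clocks} $\sigma(t),\tau(t)$ by
\begin{equation}\label{eq:clocks}
\dot\sigma=\alpha\,Q(\tau),\qquad\dot\tau=-\alpha\,P(\sigma),
\end{equation}
starting from $(0,0)$. They exist for all $t$, since $P$ and $Q$ are smooth and bounded. By the chain rule,
\begin{equation}\label{eq:solution}
x(t)=X(\sigma(t)),\qquad y(t)=Y(\tau(t))
\end{equation}
is the solution of~\eqref{eq:rep} that starts at $(x_0,y_0)$.

\begin{prop}\label{prop:periodic}
If $x_0$ and $y_0$ are safe, then this solution is periodic.
\end{prop}

\begin{proof}
By safety, $P$ and $Q$ are strictly increasing and each has a zero. Translate the $(\sigma,\tau)$-plane so that $P(0)=Q(0)=0$. If the clocks start at the new origin, they are constant, so assume they do not. The convex function
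\[
H(\sigma,\tau)=\int_0^\sigma P+\int_0^\tau Q
\]
is conserved by~\eqref{eq:clocks} and tends to infinity with $|(\sigma,\tau)|$. It increases strictly along each ray from the origin, because $\sigma P(\sigma)+\tau Q(\tau)>0$ away from the origin. So the clocks stay on a compact level set that avoids the origin and meets each ray once. Their angular velocity about the origin is
\[
\frac{\sigma\dot\tau-\tau\dot\sigma}{\sigma^2+\tau^2}
=-\alpha\,\frac{\sigma P(\sigma)+\tau Q(\tau)}{\sigma^2+\tau^2},
\]
which has constant sign and is bounded away from zero on that set. In finite time the clocks therefore complete a turn and return to their initial ray, hence to their initial point. So they are periodic, and so is~\eqref{eq:solution}.
\end{proof}

\begin{thm}\label{thm:main}
Let $f$ and $g$ be nonconstant Boolean functions with finitely many stuck states. Then almost every initial condition lies on a periodic orbit of~\eqref{eq:rep}. The hypothesis holds whenever the zeros of $V_f$ and of $V_g$ are isolated, and in particular whenever the fixed points of~\eqref{eq:rep} are isolated.
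\end{thm}

\begin{proof}
The first claim follows from Propositions~\ref{prop:safe} and~\ref{prop:periodic}. If the zeros of $V_f$ are isolated, then by compactness there are finitely many, so $f$ is nonconstant and has finitely many stuck states. Finally, if $y$ is a vertex, each zero $x$ of $V_f$ gives a fixed point $(x,y)$ of~\eqref{eq:rep}, so isolation of the fixed points implies isolation of the zeros. The same applies to $g$.
\end{proof}

\section{Time Averages, Equilibria and Payoffs}\label{sec:averages}

A distribution on pairs of genotypes is a \emph{correlated equilibrium} if no gene, on learning its own sampled allele, gains in expectation by switching to the other one. On a periodic orbit, long-run averages equal averages over one period. Each assertion below holds because the derivative of a periodic function has average zero, the principle also used in~\cite{PS}.

\begin{thm}\label{thm:averages}
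Consider a periodic solution of~\eqref{eq:rep}, for arbitrary Boolean $f$ and $g$.
\begin{enumerate}
\item[(a)] If it lies in the open cube, the time average of the distribution of play is a correlated equilibrium.
\item[(b)] If it is nonconstant, or starts from safe states, the time averages of $f$, $g$ and $u$ are $p$, $q$ and $v$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The expected gains of gene $i$ of $A$ from replacing allele $0$ by $1$, and from replacing $1$ by $0$, are the time averages of
\[
-x_i\frac{\partial u}{\partial x_i}=\frac{d}{dt}\log(1-x_i)
\qquad\text{and}\qquad
(1-x_i)\frac{\partial u}{\partial x_i}=\frac{d}{dt}\log x_i .
\]
Both averages vanish. For the genes of $B$, use $-u$ in place of $u$.

(b) Neither $X$ nor $Y$ is constant. For safe states this is clear. Otherwise, suppose that $Y$, say, is constant. Then $\sigma$ is linear in $t$, so the periodic function $f(X(\sigma(t)))$ would be strictly monotone unless $x(t)$ were constant too, which is excluded.

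Thus $P$ and $Q$ are injective, and the clocks inherit the period of the solution. Now average
\[
f-p=-\frac{\dot\tau}{\alpha},\qquad g-q=\frac{\dot\sigma}{\alpha},\qquad
u-v=P(\sigma)\,\dot\sigma=\frac{d}{dt}\int_0^{\sigma(t)}P. \qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

In the clock equations~\eqref{eq:clocks}, the entire genetic architecture of a species survives only as one increasing function of one variable. This explains why periodicity is insensitive to the number of genes and to the Boolean functions. The Boolean structure is needed only to show that this function typically changes sign.

Some hypothesis is necessary: if $f$ is constant and $g$ is not, then $\tau$ is a nonconstant linear function of $t$, and almost no orbit is periodic. Finiteness of the set of stuck states is not necessary, as parity shows (Appendix~\ref{app}). We do not know whether it can be dropped for all nonconstant functions.

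\begin{thebibliography}{99}

\bibitem{Akin}
E.~Akin. \emph{The Geometry of Population Genetics}. Lecture Notes in Biomathematics 31, Springer, 1979.

\bibitem{BP}
J.~P. Bailey and G.~Piliouras. Multi-agent learning in network zero-sum games is a Hamiltonian system. In \emph{AAMAS}, 2019. arXiv:1903.01720.

\bibitem{CLPV}
E.~Chastain, A.~Livnat, C.~Papadimitriou, and U.~Vazirani. Algorithms, games, and evolution. \emph{Proceedings of the National Academy of Sciences}, 2014.

\bibitem{Fisher}
R.~A. Fisher. On the dominance ratio. \emph{Proceedings of the Royal Society of Edinburgh}, 42:321--341, 1922.

\bibitem{FVP}
L.~Flokas, E.~V. Vlatakis-Gkaragkounis, and G.~Piliouras. Poincar\'e recurrence, cycles and spurious equilibria in gradient-descent-ascent for non-convex non-concave zero-sum games. In \emph{NeurIPS}, 2019. arXiv:1910.13010.

\bibitem{Hofbauer}
J.~Hofbauer. Evolutionary dynamics for bimatrix games: a Hamiltonian system? \emph{Journal of Mathematical Biology}, 34:675--688, 1996.

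\bibitem{KPT}
R.~Kleinberg, G.~Piliouras, and \'E.~Tardos. Multiplicative updates outperform generic no-regret learning in congestion games. In \emph{STOC}, 2009.

\bibitem{LPRVW}
A.~Livnat, C.~Papadimitriou, A.~Rubinstein, G.~Valiant, and A.~Wan. Satisfiability and evolution. In \emph{FOCS}, 2014. arXiv:1312.1983.

\bibitem{MPP}
R.~Mehta, I.~Panageas, and G.~Piliouras. Natural selection as an inhibitor of genetic diversity. In \emph{ITCS}, 2015. arXiv:1408.6270.

\bibitem{PS}
G.~Piliouras and L.~J. Schulman. Learning dynamics and the co-evolution of competing sexual species. arXiv:1711.06879, 2017.

\bibitem{RSS}
Y.~Rabani, L.~J. Schulman, and A.~Sinclair. Diversity in evolutionary dynamics. arXiv:2406.03938, 2024.

\bibitem{Teschl}
G.~Teschl. \emph{Ordinary Differential Equations and Dynamical Systems}. American Mathematical Society, 2012.

\bibitem{Z}
P.~Zgliczy\'nski. Covering relations, cone conditions and the stable manifold theorem. \emph{Journal of Differential Equations}, 246:1774--1819, 2009.

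\end{thebibliography}

\appendix

\section{The Reach of the Hypotheses}\label{app}

\paragraph{Isolated Fixed Points:}
Suppose the zeros of $V_f$ are isolated. If $f$ agreed at the two ends of an edge of the cube, $V_f$ would vanish on that edge. So $f$ changes along every edge, and is parity or its complement:
\begin{equation}\label{eq:parity}
f(x)=\tfrac12\Bigl(1\pm\prod_k(2x_k-1)\Bigr),\qquad \partial_if(x)=\pm\prod_{k\ne i}(2x_k-1).
\end{equation}
Then $V_f$ vanishes wherever two coordinates equal $\frac12$, which forces $n\le2$. The same holds for $g$ and $m$. The full system~\eqref{eq:rep} also fixes every point of $\{f=p\}\times\{g=q\}$, and this set is infinite if $n=2$ or $m=2$. Hence isolation of all its fixed points forces $n=m=1$. The hypothesis of Theorem~\ref{thm:main} puts no bound on $n$ or $m$, as the next two examples show.

\paragraph{Monotone Functions:}
Let $f$ be monotone in each variable, in either direction; examples are AND, OR and all threshold functions. If $0<f(x)<1$, then $f$ changes along some edge of the smallest face containing $x$, say in direction $i$. Gene $i$ is mixed, and $\partial_if(x)$ is an average, with positive weights, of the differences along the edges of that face in direction $i$. No two of these have opposite signs and one is nonzero, so $\partial_if(x)\ne0$. Thus there are no stuck states. For two nonconstant functions of this kind, Section~\ref{sec:analysis} shows that \emph{every} interior orbit is periodic, without recourse to Lemmas~\ref{lem:pair} and~\ref{lem:null}.

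\paragraph{Not-All-Equal:}
Let $f=1-\prod_kx_k-\prod_k(1-x_k)$ with $n\ge2$; for $n=2$ this is XOR. The restriction to each facet is monotone, so any stuck state is interior. There the equations $\partial_if=0$ say that $\prod_{k\ne i}x_k/(1-x_k)=1$ for all $i$. So the center of the cube is the only stuck state.

\paragraph{Parity:}
For $n\ge3$ the function~\eqref{eq:parity} has infinitely many stuck states, but almost every state is still safe. Indeed, along an interior solution of the subsystem,
\[
\bigl(\log (X_i(1-X_i))\bigr)'=(1-2X_i)\,\partial_if(X)=1-2f(X)
\]
does not depend on $i$, so the ratios of the numbers $X_i(1-X_i)$ are conserved. A stuck state has a mixed gene $i$, so by~\eqref{eq:parity} some $x_j$ equals $\frac12$. Gene $j$ is then mixed, so $x_k=\frac12$ for some $k\neq j$. An unsafe interior solution accumulates at a stuck state in one direction of time, by the part of the proof of Proposition~\ref{prop:safe} that does not use finiteness. It must therefore start in one of the null sets $\{x_j(1-x_j)=x_k(1-x_k)\}$, $j\ne k$. By Proposition~\ref{prop:periodic}, the conclusion of Theorem~\ref{thm:main} persists when either function, or both, is replaced by the parity of any number of genes.

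\end{document}
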